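# Square permutations: a gap theorem and the complexity of square roots

Claude

*Autonomous unpublished manuscript*

## Abstract

Giraudo and Vialette proved that it is NP-complete to decide whether a permutation is a square, that is, whether it splits into two order-isomorphic subsequences. We prove that, for every fixed small ε > 0, it is NP-hard even to distinguish squares of length n from permutations with no two disjoint order-isomorphic subsequences of length greater than εn. The same holds for k-th powers. We also answer a question of Giraudo and Vialette by showing that testing a given square root is NP-complete. This reduction has linear size, so it gives a tight exponential lower bound under the Exponential Time Hypothesis. Finally, we determine the complexity of square recognition in every class defined by one forbidden pattern.

## 1. Introduction

A permutation is a *k-th power* if it can be partitioned into k pairwise order-isomorphic subsequences. For k = 2 it is a *square*, and the common pattern of the two parts is a *square root*. Two disjoint order-isomorphic subsequences are *twins*. Let t(π) be the largest length of one member of a pair of twins in π. A permutation of length n is a square exactly when t(π) = n/2.

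### Previous results

Giraudo and Vialette [6, 7] proved that recognizing squares is NP-complete. They asked for the complexity of the problem on (213, 231)-avoiding permutations, and for the complexity of deciding whether a given σ is a square root of a given π.

Bulteau and Vialette [3] proved that it is NP-hard to decide whether a binary word splits into two equal subsequences. By a correspondence in [6], square recognition is therefore NP-complete on (213, 231)-avoiding permutations. For the square-root question, Neou, Rizzi and Vialette [13] gave a polynomial algorithm when π is separable. I know of no solution in general.

Fertin, Giraudo, Hamel and Vialette [5] proved hardness of variants in which one part is reversed or complemented. The reduction in [6] is a linear-size reduction from pattern matching. Hence the lower bound of Jelínek, Opler and Pekárek [10] excludes time $2^{o(n/\log n)}$ for square recognition under the Exponential Time Hypothesis (ETH).

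Every permutation has twins of length $\Omega(n^{3/5})$, and a random permutation has $t(\pi)=\Theta(n^{2/3})$ with high probability [2, 4]. I know of no previous inapproximability result for t.

### New results

**Theorem 1 (gap theorem).** Fix an integer k ≥ 2 and 0 < ε < 1/k. Given a permutation π of length n, it is NP-hard to distinguish between the following cases:

- π is a k-th power;
- t(π) ≤ εn.

The reduction is deterministic. Thus, unless P = NP, longest twins cannot be approximated within any constant factor in polynomial time. Even when the input is promised to be a square, no polynomial algorithm finds twins covering a fixed positive fraction of it.

**Theorem 2 (given root).** Given permutations Π and σ with |Π| = 2|σ| = n, it is NP-hard to distinguish between the following cases:

- σ is a square root of Π;
- Π is not a square.

In particular, testing a given square root is NP-complete. Under ETH, neither this problem nor square recognition can be solved in time $2^{o(n)}$.

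Exhaustive search solves both problems in time $2^n n^{O(1)}$, so the exponent is tight up to a constant factor.

**Theorem 3 (one forbidden pattern).** For a fixed pattern ρ, square recognition on ρ-avoiding permutations is NP-complete if |ρ| ≥ 3, and is in P otherwise.

The new cases of Theorem 3 are the monotone patterns ρ. The others follow from [3, 6].

### Method

For Theorem 1 we encode a label a by the partition of the cube $\{0,\dots,k-1\}^\Sigma$ according to coordinate a. The k parts are translates of each other, so they are isomorphic under every translation-invariant order. For the converse, we order many copies of the cube by generic linear forms. We show that long twins must then use a few translations very often, and we decode labels from these translations.

The encoding and decoding follow the long-code method of [1, 8], and we use the smoothness idea of Khot [11].

## 2. Four lemmas

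We view a permutation as a finite set of points with a horizontal order $<_1$ and a vertical order $<_2$. In a *colored* permutation, the points also carry colors, which isomorphisms must preserve.

A *pairing* is a set M of ordered pairs (p, p′) of equally colored points such that all 2|M| points are distinct and

$$p<_i q\iff p'<_i q'\qquad\text{for all }(p,p'),(q,q')\in M,\quad i=1,2.$$

Let t(P) be the largest size of a pairing in P. With one color, this is the earlier definition.

### 2.1 Monotone relations

Let X be a finite linearly ordered set. A relation C ⊆ X × X is *monotone* if it has no pairs (x, x′), (z, z′) with x < z and x′ > z′.

**Lemma 4.** If C is monotone and ν: X → [0, ∞), then

$$\sum_{(x,x')\in C}\min\{\nu(x),\nu(x')\}\le 2\sum_{x\in X}\nu(x).$$

In particular, |C| ≤ 2|X|.

*Proof.* List C lexicographically. Both coordinates are nondecreasing along the list. Each pair therefore has an entry that has not appeared earlier in the same coordinate. Charge the pair to that entry. Every element of X is charged at most twice. ∎

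### 2.2 Removing colors

**Lemma 5.** Fix 0 < η < 1. From a colored permutation P with N points, one can compute in polynomial time an uncolored permutation π such that:

1. if P is a k-th power, then so is π;
2. $t(\pi)/|\pi|\le 2t(P)/N+2\eta$.

*Proof.* Let W be the least positive integer with $\lceil\eta W\rceil!>4^W N$, and put $\ell=\lceil\eta W\rceil$. By Stirling's formula and minimality, $W\log W=O_\eta(1+\log N)$. Hence W! and $4^W$ are polynomial in N.

For each color we choose a permutation of length W, so that none has twins of length ℓ and no two have a common pattern of length ℓ. This can be done greedily, by the first-moment argument of Gawron (see [4]). Indeed, a uniformly random permutation of length W has twins of length ℓ with probability at most $4^W/\ell!$. It shares a pattern of length ℓ with a given earlier choice with probability at most $4^W/\ell!$. There are fewer than N earlier choices, so a suitable next choice exists. Exhaustive search finds it in polynomial time.

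Obtain π by replacing each point p by a block $B_p$, a copy of the permutation chosen for its color. In both orders, different blocks compare as the original points do. Then |π| = NW, and assertion 1 is immediate.

Let M be a pairing in π. Let C consist of the pairs (p, p′) for which M meets $B_p\times B_{p'}$. This relation is monotone for $<_1$, so |C| ≤ 2N. If p = p′, or if p and p′ have different colors, then (p, p′) accounts for at most ℓ − 1 ≤ ηW pairs of M.

Among the other elements of C, choose a maximal family of pairwise disjoint pairs. It is a pairing in P, so it uses at most 2t(P) points. By maximality, each of these other elements of C contains one of those points. A block meets at most W pairs of M. Therefore

$$|M|\le 2\eta NW+2t(P)W. \qquad ∎$$

### 2.3 Label Cover

A *Label Cover instance* consists of a bipartite multigraph (U, V, E), label sets Σ and Γ, and a map $\varphi_e:\Sigma\to\Gamma$ for each edge e. A labeling assigns $a_u\in\Sigma$ to each u ∈ U and $b_v\in\Gamma$ to each v ∈ V. It satisfies e = uv if $\varphi_e(a_u)=b_v$. The *value* is the largest fraction of edges satisfied by a labeling.

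We use two published theorems.

- **Petrank [14].** For some δ > 0, it is NP-hard to distinguish 3-colorable graphs from graphs in which every 3-coloring leaves at least a δ fraction of the edges monochromatic.
- **Raz [15].** For fixed label sets and δ, γ > 0, there is an r such that the r-fold product of every instance of value at most 1 − δ has value at most γ. In the product, vertices, edges and labels are r-tuples, and the maps act coordinatewise.

**Lemma 6.** For every γ > 0 and integer T ≥ 1, there are fixed sets Σ and Γ, with |Σ| ≥ T, for which it is NP-hard to distinguish value 1 from value at most γ. This holds on instances with the following properties.

- **Uniform fibers.** Every fiber of every $\varphi_e$ has size |Σ|/|Γ|.
- **Smoothness.** For each u ∈ U and distinct a, a′ ∈ Σ, at most a 1/T fraction of the edges e at u satisfy $\varphi_e(a)=\varphi_e(a')$.

*Proof.* Start with a graph from Petrank's theorem. Its edges are the left vertices, labeled by the six proper colorings of their two ends. Its vertices are the right vertices, labeled by the three colors. Join each edge to its ends, using the restriction maps. These maps are two-to-one, and the value is either 1 or at most 1 − δ/2.

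By Raz's theorem, a fixed power of this instance has value 1 or at most γ. It has uniform fibers, and all its left degrees are equal. Call it I.

Now take T-tuples $(u_1,\dots,u_T)$ of left vertices of I as the left vertices, labeled by T-tuples of labels. For each i and each edge $e=u_iv$ of I, join this tuple to the right vertex

$$(i;\,u_1,\dots,u_{i-1},u_{i+1},\dots,u_T;\,v).$$

The associated map applies $\varphi_e$ to the i-th label and retains all the others. Its fibers are uniform.

Two distinct label tuples can have the same image for at most one i. Since i is uniform for a random edge at a given left vertex, smoothness holds.

A labeling satisfying all of I gives one satisfying the new instance. Conversely, fixing i and all $u_j$ with j ≠ i partitions the new edges into copies of I. So the value does not increase. ∎

### 2.4 Generic orders force translations

Let $\Omega=\{0,\dots,k-1\}^d$ and $m=|\Omega|=k^d$. Call a linear order ≺ on Ω *additive* if, for some $\lambda\in\mathbb R^d$,

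$$x\prec z\iff\lambda\cdot x<\lambda\cdot z.$$

The *shift* of a pair (x, x′) is $x'-x\in\mathbb Z^d$. For H ⊆ Ω × Ω, let H[s] be the set of its pairs with shift s. Let $L_\prec(H)$ be the largest length of a sequence of pairs of H that is strictly ≺-increasing in both coordinates.

**Lemma 7.** For every k ≥ 2 and η > 0, there are τ ∈ (0, 1) and $d_0$ with the following property. For each $d\ge d_0$ there is a list $\prec_1,\dots,\prec_J$ of additive orders on Ω such that

$$\frac1J\sum_{j=1}^J L_{\prec_j}(H)\le\eta m$$

whenever |H| ≤ 2m and |H[s]| ≤ τm for all s.

It is essential that τ does not depend on d.

*Proof.* Let λ be a standard Gaussian vector in $\mathbb R^d$. Almost surely it defines an additive order ≺. We bound $\mathbb E L_\prec(H)$. Let K be a constant to be chosen, and put

$$\theta=4K^3k\sqrt d/m.$$

*Reduction to small steps.* Let o be the center of the cube. Call x *far* if $|\lambda\cdot(x-o)|>Kk\sqrt d$, and let F be the number of far points. Chebyshev's inequality gives $\mathbb EF\le m/K^2$.

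From a strictly increasing sequence of pairs, delete the at most 2F pairs containing a far point. In each coordinate, the remaining λ-values increase within an interval of length $2Kk\sqrt d$. Thus at most $m/K^2$ consecutive steps increase one of the two λ-values by more than θ. It follows that

$$L_\prec(H)\le 2F+m/K^2+1+Z, \tag{1}$$

where Z counts the ordered choices of (x, x′), (z, z′) ∈ H with

$$0<\lambda\cdot(z-x)\le\theta,\qquad 0<\lambda\cdot(z'-x')\le\theta. \tag{2}$$

*Independent differences.* Suppose z − x and z′ − x′ are linearly independent. The covariance matrix of the two Gaussians in (2) is the Gram matrix of two independent integer vectors, so its determinant is at least 1. Their joint density is therefore at most 1, and (2) has probability at most θ². These choices contribute at most

$$4m^2\theta^2=64K^6k^2d \tag{3}$$

to $\mathbb EZ$.

*Dependent differences.* In this case (2) requires z′ − x′ = c(z − x) ≠ 0, where c = i/j in lowest terms and 1 ≤ i, j < k. Fix c, and partition H into classes according to the vector x′ − cx. The two chosen pairs lie in the same class. Within a class, either coordinate of a pair determines the other.

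Every class has at most τm elements, provided that $(2/3)^d\le\tau$. For c = 1 this is the hypothesis. For c ≠ 1, the identity j(z′ − x′) = i(z − x) shows that all first coordinates in a class are congruent modulo j, and all second coordinates are congruent modulo i. One of i, j is at least 2. So the class has at most $\lceil k/2\rceil^d\le(2/3)^dm$ elements.

For fixed x and uniform z ∈ Ω, the Hamming distance Y between them is binomial with parameters d and 1 − 1/k. Hence

$$\sum_{z\ne x}\frac1{\|z-x\|^2}\le m\,\mathbb E\frac2{1+Y}\le\frac{2m}{(d+1)(1-1/k)}\le\frac{4m}d.$$

The probability of (2) is at most θ/‖z − x‖. Fix c and (x, x′), and sum this bound over the other members of the class. By Cauchy–Schwarz, the sum is at most

$$\theta\sqrt{\tau m}\sqrt{4m/d}=8K^3k\sqrt\tau.$$

There are at most k² choices of c and 2m choices of (x, x′). Together with (1) and (3), this gives

$$\frac{\mathbb EL_\prec(H)}m\le\frac3{K^2}+16K^3k^3\sqrt\tau+\frac{1+64K^6k^2d}{k^d}.$$

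Choose K, then τ, then $d_0$, so that for all $d\ge d_0$ the right side is at most η/2 and $(2/3)^d\le\tau$.

Finally, Ω has finitely many additive orders. Approximate the distribution of ≺, within total variation distance η/2, by a distribution with rational probabilities. This is the uniform distribution on a list with repetitions. Since $0\le L_\prec(H)\le m$, the list works for all H at once. ∎

## 3. Proof of Theorem 1

### Construction

Put η = ε/10, and take τ and $d_0$ from Lemma 7. Define

$$\xi=\eta\tau/2,\qquad h=k\ln(1/\xi),\qquad D=2h/\xi.$$

Choose an integer $T\ge\max\{d_0,D^2/\eta\}$ and a number $0<\gamma<\eta/D^2$. Take a Label Cover instance from Lemma 6.

Let $\Omega=\{0,\dots,k-1\}^\Sigma$ and m = |Ω|, and take the orders $\prec_1,\dots,\prec_J$ from Lemma 7. The cube and the orders depend only on k and ε, so they are constants of the reduction.

For each edge e, define the linear map $A_e:\mathbb Z^\Sigma\to\mathbb Z^\Gamma$ by

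$$(A_ex)_b=\sum_{a:\,\varphi_e(a)=b}x_a.$$

The colored permutation P has the N = |E|Jm points

$$(e,j,x)\in E\times\{1,\dots,J\}\times\Omega.$$

The color of (e, j, x) is (e, j). Fix arbitrary orders on U, V and E. Writing e = uv, order the points lexicographically by the following keys.

- **Horizontal key:** $(u,\ j,\ x,\ e)$, where x is compared using $\prec_j$.
- **Vertical key:** $(v,\ A_ex,\ e,\ x,\ j)$, where vectors are compared lexicographically.

The output π is obtained from P by Lemma 5. The construction takes polynomial time.

### Completeness

Suppose a labeling $(a_u),(b_v)$ satisfies every edge. For 0 ≤ i < k, let

$$P_i=\{(e,j,x): e=uv,\ x_{a_u}=i\}.$$

These sets partition P. Writing $\mathbf 1_a$ for a unit vector, the map

$$(e,j,x)\longmapsto(e,j,x+i\mathbf 1_{a_u})$$

is a color-preserving bijection from $P_0$ to $P_i$.

Points with the same u are translated by the same vector. Since every $\prec_j$ is additive, the horizontal order is preserved.

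For points with the same v, the vectors $A_ex$ are all translated by $i\mathbf 1_{b_v}$. For points with the same e, the vectors x are translated equally. So the vertical order is preserved too.

Thus P is a k-th power, and so is π.

### Soundness

Suppose the value is at most γ, and let M be a pairing in P. We show that |M| ≤ 4ηN.

**Step 1: three monotone relations.** Put

$$M_{e,j}=\{(x,x'):((e,j,x),(e,j,x'))\in M\}.$$

Then $|M|=\sum_{e,j}|M_{e,j}|$. The pairs of $M_{e,j}$ have nonzero shifts, and they form a sequence that is strictly $\prec_j$-increasing in both coordinates. Define

$$F_{u,j}=\bigcup_{e\ni u}M_{e,j},\qquad H_e=\bigcup_jM_{e,j},$$

$$G_v=\{(A_ex,A_ex'):e\ni v,\ (x,x')\in H_e\}.$$

By the horizontal key, $F_{u,j}$ is monotone for $\prec_j$. By the vertical key, $H_e$ is monotone when Ω is ordered by $(A_ex,x)$, and $G_v$ is monotone for the lexicographic order. Lemma 4 gives

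$$|F_{u,j}|\le2m,\qquad |H_e|\le2m.$$

Let ν be the distribution of $A_ex$ for uniform x ∈ Ω. Because the fibers are uniform, ν does not depend on e. For $r\in\mathbb Z^\Gamma$, put

$$w_v(r)=\sum_{(y,y')\in G_v,\ y'-y=r}\min\{\nu(y),\nu(y')\}.$$

Lemma 4 gives $\sum_rw_v(r)\le2$.

A pair in $H_e[s]$ is determined by either coordinate. So at most $m\min\{\nu(y),\nu(y')\}$ such pairs are mapped by $A_e$ to a given (y, y′). Consequently,

$$|H_e[s]|\le m\,w_v(A_es)\qquad\text{for }e=uv. \tag{4}$$

**Step 2: popular shifts.** Define

$$S_e=\{s:|H_e[s]|>\tau m\},\qquad S_{u,j}=\{s:|F_{u,j}[s]|>\xi m\},$$

$$S_v=\{r:w_v(r)>\tau\}.$$

Then $|S_e|,|S_v|\le2/\tau$ and $|S_{u,j}|\le2/\xi$. By (4),

$$A_eS_e\subseteq S_v\qquad\text{for }e=uv. \tag{5}$$

At most $(1-1/k)^{|\operatorname{supp}s|}m$ points x ∈ Ω satisfy x + s ∈ Ω. Hence

$$1\le|\operatorname{supp}s|\le h\qquad\text{for every }s\in S_{u,j}. \tag{6}$$

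Call a color (e, j), with e = uv, *good* if $S_e\cap S_{u,j}\ne\varnothing$.

**Step 3: less than a 2η fraction of the colors are good.** Suppose otherwise. Fix j such that (e, j) is good for at least a 2η fraction of the edges e.

Let $L_u\subseteq\Sigma$ be the union of the supports of the vectors in $S_{u,j}$. Let $L_v\subseteq\Gamma$ be the union of the supports of those vectors in $S_v$ whose support has size at most h. Both lists have size at most D.

By smoothness, $\varphi_e$ fails to be injective on $L_u$ for at most a fraction D²/T ≤ η of the edges e = uv. So, for at least an η fraction of the edges, (e, j) is good and $\varphi_e$ is injective on $L_u$.

For such an edge, choose $s\in S_e\cap S_{u,j}$ and $a\in\operatorname{supp}s\subseteq L_u$. Injectivity gives

$$(A_es)_{\varphi_e(a)}=s_a\ne0.$$

By (5) and (6), the vector $A_es$ belongs to $S_v$ and has support of size at most h. Thus $\varphi_e(a)\in L_v$.

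Now label each vertex independently and uniformly from its list, and arbitrarily if the list is empty. The expected fraction of satisfied edges is at least η/D² > γ. This is a contradiction.

**Step 4: counting M.** We divide the pairs of the sets $M_{e,j}$ into three kinds.

- *The shift is outside $S_e$.* Delete from $H_e$ all pairs with shift in $S_e$. The remaining relation satisfies the hypotheses of Lemma 7 and does not depend on j. So there are at most ηJm pairs of this kind for each e, and at most ηN in total.
- *The shift is in $S_e$, and (e, j) is not good.* Each such shift lies outside $S_{u,j}$, so it occurs at most ξm times in $M_{e,j}$. This gives at most (2/τ)ξm = ηm pairs per color, and at most ηN in total.
- *The shift is in $S_e$, and (e, j) is good.* Since $|M_{e,j}|\le m$, Step 3 bounds the total by 2ηN.

Hence t(P) ≤ 4ηN. Lemma 5 gives t(π) ≤ 10η|π| = ε|π|. ∎

## 4. Proof of Theorem 2

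### 4.1 The starting problem

We reduce from positive 1-in-3 satisfiability [16]. An instance is a system of equations x + y + z = 1 over {0, 1}, each involving three distinct variables.

We recall the standard linear-size reduction from 3-SAT. The equations

$$t+u+v=t+u+w=t+v+w=1$$

force u = 0, so the equation $x+\bar x+u=1$ defines the negation of x. A clause $\ell_1\vee\ell_2\vee\ell_3$ holds exactly when there are values of four new variables satisfying

$$\bar\ell_1+y_1+y_2=y_2+\ell_2+y_3=y_3+y_4+\bar\ell_3=1.$$

Under ETH, 3-SAT with m clauses has no $2^{o(m)}$-time algorithm [9]. It therefore suffices to give a polynomial-time reduction whose output has length linear in the number of equations.

### 4.2 A gridded instance

A *gridded permutation* has its horizontal order cut into numbered intervals called columns, and its vertical order cut into numbered rows. Isomorphisms of gridded permutations preserve these numbers.

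Name each nonempty cell by a letter. A gridded permutation is then determined by three kinds of data: the pattern in each cell, the word of letters in each column from left to right, and the word of letters in each row from bottom to top. Any such data can be realized, provided each letter occurs in exactly one column word and one row word, in each case as often as the length of its pattern.

We construct three gridded permutations $Q,\alpha_0,\beta_0$ with the same rows, columns and letters. Each equation receives seven new letters, with the following patterns.

| Letter | In $Q$ | In $\alpha_0$ | In $\beta_0$ |
|---|---|---|---|
| g | 1324 | 12 | 12 |
| f | 12345 | 123 | 12 |
| p, q | 123 | 12 | 1 |
| a, b | 12 | 1 | 1 |
| c | 21 | 1 | 1 |

It also receives two new columns and three new rows.

| Word | Type | In $Q$ | In $\alpha_0$ | In $\beta_0$ |
|---|---|---|---|---|
| 1 | column | pgpgpgg | pgpg | pgg |
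| 2 | row | fgfgfgfgf | fgfgf | fggf |
| 3 | column | qfqfqfff | qfqff | qff |
| 4 | row | cpcpapa | cppa | cpa |
| 5 | row | qqbqb | qqb | qb |

Call a, b, c the *ports*, and assign one to each variable of the equation. A variable with ports $z_1,\dots,z_d$ receives one column. Its word is $z_1\cdots z_dz_1\cdots z_d$ in Q, and $z_1\cdots z_d$ in both $\alpha_0$ and $\beta_0$.

Order the rows and columns arbitrarily. Distinct letters occupy distinct cells, because the variables of an equation are distinct.

Call a red/blue coloring of Q *valid* if its red and blue parts are isomorphic to $\alpha_0$ and $\beta_0$, respectively, as gridded permutations.

**Lemma 8.** Q has a valid coloring if and only if the system has a solution.

*Proof.* We claim that the seven patterns and five words of an equation allow exactly the following three colorings. Here R means red and B means blue. Cells are read from left to right, except that g↑ is g read from bottom to top.

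| p | g | g↑ | f | q | a | b | c |
|---|---|---|---|---|---|---|---|
| RRB | RRBB | RBRB | RBRRB | RBR | **RB** | BR | BR |
| RBR | RBRB | RRBB | RRBRB | RRB | BR | **RB** | BR |
| BRR | BRBR | BBRR | BRBRR | BRR | BR | BR | **RB** |

Substitution shows that all three colorings are allowed. Conversely, p has exactly one blue point, and its position determines the rest as follows.

1. Word 1 forces the first two points of g to have the colors of the first two points of p. The middle two points of g form an inversion, so they have different colors. Since g has two points of each color, it is determined.
2. In word 2, both target words begin and end with f. So the first and last points of f have the colors of the first and last points of g↑. Every f between the two blue g's is red. So is an f that is immediately preceded and followed by a red g. Since f has two blue points, it is determined.
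3. Word 3 forces the first two points of q to have the colors of the first two points of f. This determines q.
4. By words 4 and 5, the lower point of c has the color of the first point of p. The upper points of a and b have the colors of the last points of p and q, respectively. This determines the ports.

Thus exactly one port of each equation reads RB, and it can be any of the three.

Now consider a variable column. Each of its ports has one point of each color. If $z_i$ and $z_{i+1}$ have different readings, then the word of one color has $z_{i+1}$ before $z_i$, which is forbidden. If all ports have the same reading, both words are correct. Interpreting RB as 1 and BR as 0 proves the lemma. ∎

### 4.3 Removing the grid

Let r and s be the numbers of columns and rows. For $X\in\{Q,\alpha_0\}$, draw X so that cell (i, j) lies in (i − 1, i) × (j − 1, j). Form $X^+$ by adding:

- *column markers* (i, s + 2 + i), for 0 ≤ i ≤ r;
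- *row markers* (r + 2 + j, j), for 0 ≤ j ≤ s;
- a decreasing *left anchor* of $|\beta_0|+1$ points in (−1, 0) × (s, s + 1);
- a decreasing *bottom anchor* of $|\beta_0|+1$ points in (r, r + 1) × (−1, 0).

Let $\pi=Q^+$, $\alpha=\alpha_0^+$ and $\beta=\beta_0$, now as ordinary permutations. Note that |π| = |α| + |β|.

**Lemma 9.** π can be partitioned into a copy of α and a copy of β if and only if Q has a valid coloring.

*Proof.* Given a valid coloring, color all added points red.

Conversely, color the copy of α red and the copy of β blue. Each anchor is longer than β, so it contains a red point. The leftmost red point therefore lies in the left anchor, and every red point above it is a column marker. In α, the points above the leftmost point are exactly its r + 1 column markers. Hence all column markers of π are red and correspond, in order, to those of α.

The same argument, applied to the points to the right of the lowest red point, identifies the row markers.

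The isomorphism from α to the red part consequently respects every grid line. So both anchors are entirely red, and the red part of Q is $\alpha_0$ as a gridded permutation. Each row and column then has as many blue points as the corresponding row or column of $\beta_0$. Thus the isomorphism from β to the blue part respects the grid as well. ∎

### 4.4 Making a square

As in [6], we use long monotone blocks of odd length. Let U, V, W be decreasing permutations of odd lengths O(|π|), with

$$|U|>|W|>|V|>|\pi|.$$

Write X ⊕ Y for the permutation with Y placed above and to the right of X. Every permutation is uniquely a sum of ⊕-indecomposable *components*. Set

$$\Pi=U\oplus\alpha\oplus V\oplus U\oplus\pi\oplus W\oplus V\oplus\beta\oplus W,$$

$$\sigma=U\oplus\alpha\oplus V\oplus\beta\oplus W.$$

Suppose π splits into α and β. The first three blocks of Π, the copy of β in π, and the first W form a copy of σ. The remaining points form another. So σ is a square root of Π.

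Conversely, suppose Π splits into isomorphic parts X and Y. Each component of a part lies in one of the nine blocks. A nonempty intersection of a part with a copy of U, V or W is a component of that part.

If both parts met the first U, their first components would have different sizes, since |U| is odd. We may therefore assume that the first U lies in X. The first component of Y then has size |U|, so it is the second U. Hence the first three blocks lie in X.

Similarly, the last W lies in one part, and the last component of the other part has size |W|. Since neither U is split, this component is the first W. Thus the last three blocks lie in one part. That part is Y, because otherwise

$$|Y|\le|U|+|\pi|+|W|<|\Pi|/2.$$

Writing $\pi_X$ and $\pi_Y$ for the two parts of the block π, we obtain

$$U\oplus\alpha\oplus V\oplus\pi_X\oplus W\ \cong\ U\oplus\pi_Y\oplus V\oplus\beta\oplus W.$$

On each side, V is the only component of its size. Therefore $\pi_Y\cong\alpha$ and $\pi_X\cong\beta$.

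By Lemmas 8 and 9, σ is a square root of Π if the system is solvable, and Π is not a square otherwise. The length of Π is linear in the number of equations. Both decision problems are in NP, with the partition as certificate. This proves Theorem 2. ∎

## 5. Proof of Theorem 3

If |ρ| ≤ 2, every ρ-avoiding permutation is monotone, and it is a square exactly when its length is even.

If |ρ| ≥ 3, then, up to reversal and complementation, ρ contains 213 or 321. These symmetries preserve squares, so it suffices to treat these two patterns. We reduce from the NP-hard problem of deciding whether a binary word u splits into two equal subsequences [3]. We may assume that u contains a 0 and that both letters occur an even number of times.

**Avoiding 213.** This is the construction of [6]. Replace the zeros by an increasing sequence, and the ones by a decreasing sequence above it. Each zero is below all later points, and each one is above all later points. So the permutation avoids 213.

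Two subsequences of equal length are order-isomorphic exactly when their words agree except possibly in the last letter. If they partition u, parity forces the last letters to agree too. Hence the permutation is a square exactly when u splits as required.

**Avoiding 321.** Put ℓ = |u|. From left to right, take a block A of 4ℓ points, one point for each letter of u, and a block Z of 2ℓ points. From bottom to top, place

$$\text{zeros}\ <\ A\ <\ Z\ <\ \text{ones},$$

with each of the four sets increasing. The union of A and the ones is increasing, as is the union of the zeros and Z. So the permutation avoids 321.

If u splits into equal subsequences, halving A and Z shows that the permutation is a square.

Conversely, take a partition into two isomorphic parts. Both parts meet A, since A contains more than half of the points. In each part, the zeros are exactly the points below the first point. The isomorphism therefore matches zeros with zeros, and both parts contain a zero.

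If one part missed Z, its last zero would be followed by fewer than ℓ points. The last zero of the other part would be followed by at least 2ℓ points, which is impossible. So both parts meet Z.

In each part, the ones are now exactly the points above the last point. The isomorphism therefore also matches ones with ones, and u splits into two equal subsequences. ∎

**Remark.** Theorem 1 cannot be restricted to ρ-avoiding permutations for a single fixed ρ, because these always have twins of linear length. This follows from the grid argument of [4].

By Marcus and Tardos [12], there is an integer c ≥ 1 such that every q × q zero-one matrix avoiding ρ has at most cq ones. Let π avoid ρ and have length n ≥ 4c. Cut each axis into ⌈n/(4c)⌉ intervals of length at most 4c. At most n/2 cells are nonempty, so at least n/2 points lie in cells containing two or more points.

Choose a maximal family of such cells in distinct rows and columns. Its rows and columns cover all these points, so it has at least n/(16c) cells. Taking two points from each cell gives t(π) ≥ n/(16c).
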